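# A complete tanh method for scalar nonlinear differential-difference equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** The tanh method for differential-difference equations selects the degree of a traveling wave by balancing leading terms, and this can lose solutions. We replace the balance by a proven bound. For every scalar polynomial lattice of first order in time, the degree of a wave that is polynomial in tanh is bounded by a computable function of the range and degree of the equation. The same holds for a large class of higher-order lattices. It also holds for elliptic waves and for waves rational in tanh with finite limits, once the number of distinct poles is fixed.

The bound yields an algorithm that finds all such tanh waves for real wave numbers and decides whether any exist. An example exhibits a solution lost by balancing. For general systems no such algorithm exists.

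## 1. Introduction

Differential-difference equations (DDEs) describe lattices that evolve in continuous time. Baldwin, Göktaş and Hereman [1] gave an algorithm that searches for their traveling waves among the polynomials in $T=\tanh(dn+ct+\delta)$. The algorithm chooses a degree by a leading-term balance and then solves an algebraic system for the coefficients. Its authors note that the output need not be complete, and they suggest rational solutions as an extension.

Later methods use rational functions of an exponential [2,3] or elliptic functions [4,5]. They too choose the degree by a balance or by trial, and Liu [2] asked whether raising it keeps producing new solutions. Inverse methods instead construct a lattice from a prescribed wave [6,7].

Rigorous degree bounds are known for rational solutions of first-order differential equations [8] and of difference equations $y(z+1)=R(z,y(z))$ that are nonlinear in $y$ [9]. For particular delay equations, there are necessary conditions for slowly growing meromorphic solutions [10] and explicit families of solutions [11]. General differential-difference systems admit effective elimination [12], which does not control the form of their solutions. We know of no earlier degree bound for traveling waves of general polynomial lattices, even with nearest-neighbor coupling.

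The difficulty is that, at a pole of one site, the balance treats the other sites as generic constants. On an actual solution, a polynomial in those sites can vanish there to high order and cancel part of the pole.

In this paper we prove a degree bound that allows for all such cancellations (Theorem 2). It covers, without any genericity assumption, all lattices

$$\dot u_n=F(u_{n-R},\dots,u_{n+R}), \tag{1}$$

$$u_n^{(r)}+\lambda_{r-1}u_n^{(r-1)}+\dots+\lambda_1\dot u_n=F(u_{n-1},u_n,u_{n+1}), \tag{2}$$

where $F$ is a polynomial and the $\lambda_j$ are constants. The bound does not depend on the coefficients, the speed or the wave number. It gives a complete version of the algorithm of [1] for these lattices. It also shows that Liu's search can keep producing new kinks or pulses only if the number of distinct poles grows.

The proof adapts two known ideas. The first is the construction of auxiliary differential polynomials, used by Kolchin [13] and Osgood [14] for rational approximation, and by Green and Griffiths [15] and Demailly [16] for entire curves. The second is the method of Corvaja and Zannier [17], Levin [18] and Autissier [19] for varieties with many divisors at infinity, in its Wronskian form. We give self-contained versions of both.

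Section 2 treats pure difference equations. Section 3 reduces DDEs to that case. Section 4 contains the algorithm and examples, and Section 5 discusses the scope of the result.

## 2. Traveling wave solutions of difference equations

### 2.1 Admissible functions

Fix complex numbers $c\neq0$ and $d$. A nonconstant function $U(\xi)$ is *admissible* in either of two cases:

- $U$ is a rational function of $T=\tanh\xi$, finite at $T=\pm1$, and $d\notin i\pi\mathbb Q$;
- $U$ is elliptic, and no positive multiple of $d$ is a period.

In the first case every real $d\ne0$ is allowed. We regard $U$ as a meromorphic function on a compact Riemann surface, either the $T$-sphere or the period torus.

Throughout, $U$ has at most $s$ distinct poles on this surface, and $\mu$ is their largest order. Thus $U$ has degree at most $s\mu$. A polynomial in $T$ of degree $M$ has one pole, at $T=\infty$, and $\mu=M$.

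Write $D=c\,\mathrm d/\mathrm d\xi$, let $\sigma$ be the shift $\xi\mapsto\xi+d$, and put $U_k=\sigma^kU$. For a polynomial $P$ in variables $u_k^{(j)}$, let $P(U)$ be the result of substituting $D^jU_k$ for $u_k^{(j)}$. We use three facts.

- (F1) Since $D$ is a holomorphic vector field, $DF$ is regular wherever $F$ is, and $\operatorname{ord}_pDF\ge\operatorname{ord}_pF-1$.
- (F2) If $F\ne0$, then $\sum_p\operatorname{ord}_pF=0$.
- (F3) If $p$ is a pole of $U$, the points $p+kd$, $k\in\mathbb Z$, are distinct.

We set $\operatorname{ord}_p0=+\infty$.

### 2.2 The degree bound

**Proposition 1.** *Let $U$ be admissible. Suppose $P(U)=0$ for some nonzero $P\in\mathbb C[u_0,\dots,u_B]$ of degree at most $B$. Put*
$$\kappa=3(B+1),\qquad N=4\kappa s,\qquad C=(B+1)^{N(B+1)}.$$
*Then $\mu\le 2s\,C^{B+1}\kappa^{B(B+1)}$.*

*Proof.* For $\mathbf e=(e_0,\dots,e_{N-1})\in\mathbb Z_{\ge0}^N$, let $V(\mathbf e)$ be the complex span of the functions $\prod_kU_k^{i_k}$ with $0\le i_k\le e_k$. Write $h(\mathbf e)=\dim V(\mathbf e)$ and $|\mathbf e|=\sum e_k$.

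**Step 1 (Bound the dimensions).** Take $P$ of least degree. Let $u_w$ be its last variable and $A$ its leading coefficient in $u_w$. By minimality $A(U)\ne0$, so all shifts of $A(U)$ are nonzero.

Let $k\ge w$. Multiply a polynomial of total degree at most $E$ by $(\sigma^{k-w}A)^E$ and divide by $\sigma^{k-w}P$ with respect to $u_k$. The remainder has degree less than $B$ in $u_k$ and total degree at most $(B+1)E$. The degrees in later variables do not increase.

Do this for $k=N-1,\dots,w$. It follows that multiplication by one nonzero function embeds $V(\mathbf e)$ in the span of the monomials that have degree less than $B$ in each of $U_w,\dots,U_{N-1}$ and total degree at most $(B+1)^N|\mathbf e|$. Hence
$$h(\mathbf e)\le B^N\big((B+1)^N|\mathbf e|+1\big)^w\le C(|\mathbf e|+1)^B .$$

**Step 2 (Choose an extremal space).** The ratio $h(\mathbf e)/(|\mathbf e|+\kappa)^{B+1}$ is at most $C/(|\mathbf e|+\kappa)$, and it equals $\kappa^{-B-1}$ at $\mathbf e=0$. It therefore attains a maximum, at some $\mathbf e$ with $|\mathbf e|+\kappa\le C\kappa^{B+1}$. Put $V=V(\mathbf e)$ and $h=h(\mathbf e)$. Then
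$$h\le C^{B+1}\kappa^{B(B+1)}. \tag{3}$$

Let $J=\lfloor|\mathbf e|/\kappa\rfloor+1$, so that $|\mathbf e|<\kappa J\le|\mathbf e|+\kappa$. By maximality, increasing any one $e_k$ by $J$ gives a space of dimension at most $(1+1/\kappa)^{B+1}h\le 3h/2$. That space contains both $V$ and $U_k^JV$. Therefore
$$\dim\{F\in V:\ U_k^JF\in V\}\ge h/2\qquad(0\le k<N). \tag{4}$$

**Step 3 (Count the zeros of a Wronskian).** Let $W=\det(D^iF_j)_{0\le i,j<h}$ for a basis $F_j$ of $V$. It is nonzero, and a change of basis multiplies it by a constant. By (F1), every basis satisfies
$$\operatorname{ord}_qW\ge\sum_j\operatorname{ord}_qF_j-h^2/2 .$$
Moreover, $W$ is regular outside the at most $Ns$ poles of $U_0,\dots,U_{N-1}$.

Put $\Delta(q)=\sum_ke_k\max(0,-\operatorname{ord}_qU_k)$. Every $F\in V$ has $\operatorname{ord}_qF\ge-\Delta(q)$, and
$$\sum_q\Delta(q)\le|\mathbf e|s\mu<NJ\mu/4 .$$

Let $p$ be a pole of $U$ of order $\mu$. The points $p_k=p-kd$ are distinct, and $U_k$ has a pole of order $\mu$ at $p_k$. By (4), there is a basis of $V$ in which at least half of the elements have order at least $J\mu-\Delta(p_k)$ at $p_k$. Using such a basis at each $p_k$, (F2) gives
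$$0\ \ge\ \tfrac12NhJ\mu-\tfrac14NhJ\mu-\tfrac12Nsh^2 .$$
Thus $\mu\le J\mu\le2sh$, and (3) completes the proof. ∎

## 3. Traveling wave solutions of nonlinear DDEs

### 3.1 The main theorem

Consider the lattice
$$u_n^{(r)}=f\big(u_{n-a},\dots,u_{n+b};\ \dot u_n,\dots,u_n^{(r-1)}\big), \tag{5}$$
where $r\ge1$, $a\ge0$, $b\ge1$, and $f$ is a complex polynomial of total degree at most $g$. Write $f_k=\partial f/\partial u_{n+k}$. The range is taken to be exact: $f_b\neq0$, and $f_{-a}\ne0$ if $a\ge1$. Put $\rho=a+b$.

A *profile* is an admissible $U$ for which $u_n(t)=U(dn+ct+\delta)$ solves (5). Equivalently,
$$D^rU=f\big(U_{-a},\dots,U_b;\ DU,\dots,D^{r-1}U\big). \tag{6}$$

**Theorem 2.** *There is a computable function $\mu_0(r,a,b,g,s)$ with the following property. Let $\gcd(r,b)=1$, and let $U$ be a profile of (5) with at most $s$ poles. Assume that $f_b$ contains no time derivatives, or that $f_b(U)$ is not identically zero. Then every pole of $U$ has order at most $\mu_0$.*

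**Corollary 3.** *For every lattice (1) or (2), the admissible traveling waves with at most $s$ poles have degree bounded by a computable function of $s$, the range, the order and $\deg F$. In particular, the waves polynomial in tanh have computably bounded degree.*

We first show that a profile with a pole of very high order satisfies an additional differential equation. We then turn that equation into a difference equation, to which Proposition 1 applies.

### 3.2 An additional differential equation

**Proposition 4.** *There are numbers $\mu_1$ and $B$, computable from $r,a,b,g,s$, such that every profile with $\mu\ge\mu_1$ satisfies $Q(U)=0$ for some nonzero polynomial $Q$ of degree at most $B$ in the variables $u_k^{(j)}$, $0\le k<\rho$, $0\le j\le B$.*

*Proof.*

**Step 1 (Fix the constants).** Let $\Pi_i(m)$ count the partitions of integers at most $m$ into parts of $i$ colors, with $\Pi_0(m)=1$. The Hardy–Ramanujan estimate $\log p(n)\sim\pi\sqrt{2n/3}$ for the partition function [20], together with concavity of the square root, gives
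$$\log\Pi_i(m)=\big(\pi\sqrt{2i/3}+o(1)\big)\sqrt m\qquad(m\to\infty).$$

Let $\Pi^*(m,\ell)$ count the uncolored partitions of integers at most $m$ with at most $\ell$ parts. By conjugation, it also counts those with all parts at most $\ell$. Pad such a partition with zeros, add $(\ell-1,\dots,1,0)$, and permute the now distinct entries. This shows that
$$\ell!\,\Pi^*(m,\ell)\le\binom{m+\ell(\ell+1)/2}{\ell}\le\frac{(m+\ell^2)^\ell}{\ell!}.$$
For $m=K^2\ell^2$ we obtain $\log\Pi^*(m,\ell)\le\ell\,(2+\log(K^2+1))$.

Fix a positive integer $K$ with
$$\pi K\sqrt{2/3}\,\big(\sqrt\rho-\sqrt{\rho-1}\big)>(\rho+1)\big(2+\log(K^2+1)\big).$$
For rational $\gamma\in(0,1]$, put $N=\lfloor4\rho sK^2/\gamma\rfloor+1$. The estimates above show that, for all large $\ell$ and $m=K^2\ell^2$,
$$\Pi_\rho(m)>N\,(5gm+1)^{r(\rho+N)+1}\,\Pi_{\rho-1}(m)\,\Pi^*(m,\ell)^{\rho+1}. \tag{7}$$
Take the least positive $\ell$ satisfying (7), and set
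$$\gamma^*=\frac{\gamma\ell}{22gm}<\gamma .$$
The numbers $N,\ell,m,\gamma^*$ are computable from $\gamma$.

Let $\gamma_0=1$, $\gamma_{i+1}=\gamma_i^*$ and $I=s(g+1)$. Define $\mu_1=r/\gamma_{I+1}$, and let $B$ be the largest $m$ associated with $\gamma_0,\dots,\gamma_I$.

**Step 2 (Find an approximate relation).** Shift (6) by $-b$ and expand it in powers of $U_0$:
$$D^rU_{-b}=\sum_{i=0}^{\nu}F_i(U)\,U_0^{\,i},\qquad \nu\ge1,\quad F_\nu\ne0. \tag{8}$$
The $F_i$ are polynomials in variables $u_k^{(j)}$ with $-\rho\le k\le-1$ and $j<r$. Order these variables lexicographically by $(k,j)$.

Put $A_0=F_\nu$, and let $A_{i+1}$ be the partial derivative of $A_i$ with respect to its highest variable. Stop at a nonzero constant. This chain has at most $g$ members.

At each pole $p$ of $U$, record $-\operatorname{ord}_pU$ and all the $\operatorname{ord}_pA_i(U)$. This gives at most $I$ numbers. One of the $I+1$ disjoint intervals $[\gamma_{i+1}\mu,\gamma_i\mu)$, $0\le i\le I$, contains none of them. Write this interval as
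$$[\eta,\Lambda)=[\gamma^*\mu,\gamma\mu),$$
and use the $N,\ell,m$ associated with $\gamma$. Then $\eta\ge r$ and $\Lambda\ge22g\eta$.

Call a pole *large* if its order is at least $\Lambda$. Large poles exist, and all other poles have order less than $\eta$. By (F3), we can choose a large pole $p$ such that no point $p+kd$ with $k<0$ is a large pole. Hence
$$\operatorname{ord}_pD^jU_k>-\eta-j\qquad(k<0,\ j\ge0).$$

Dividing (8) by $U_0^\nu$ gives $\operatorname{ord}_pA_0(U)\ge\Lambda-2g\eta\ge\eta$. By the choice of the interval, this order is at least $\Lambda$. The last member of the chain has order $0$. So there are consecutive members $P=A_i$ and $S=A_{i+1}$ with
$$\operatorname{ord}_pP(U)\ge\Lambda,\qquad \operatorname{ord}_pS(U)<\eta .$$
In particular, $S(U)\ne0$.

Let $u_{k_0}^{(j_0)}$ be the highest variable of $P$. Define
$$P_n=\sigma^{n-k_0}P,\qquad S_n=\sigma^{n-k_0}S,\qquad p_n=p+(k_0-n)d .$$
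The polynomial $P_n$ involves only the sites $n-\rho+1,\dots,n$, and $S_n=\partial P_n/\partial u_n^{(j_0)}$. At $p_n$ we have
$$\operatorname{ord}P_n(U)\ge\Lambda,\qquad \operatorname{ord}S_n(U)<\eta,\qquad \operatorname{ord}D^jU_k>-\eta-j\quad(k\le n). \tag{9}$$

**Step 3 (Use the relation as a coordinate).** Fix $n$ with $\rho\le n<\rho+N$. Call a site $k\in\{0,\dots,n-1\}$ *inner* if $a\le k\le n-b$, and *outer* otherwise. There are exactly $\rho-1$ outer sites.

Let $R_n$ be the complex polynomial ring in the following independent variables.

- Weight $0$: the $u_k^{(j)}$ with $0\le k<n$ and $j<r$, the $u_n^{(j)}$ with $j\le j_0$, and a variable $\theta$. There are at most $r(\rho+N)+1$ of these.
- Weight $i\ge1$: the $u_k^{(r-1+i)}$ with $k$ outer, and a variable $z_i$.

Define a derivation $\mathcal D$ on $R_n$. Put $\mathcal Du_k^{(j)}=u_k^{(j+1)}$ whenever the latter is one of the variables, and put
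$$\mathcal Du_k^{(r-1)}=\sigma^kf\quad(k\text{ inner}),\qquad \mathcal Dz_i=z_{i+1},$$
$$\mathcal Du_n^{(j_0)}=\theta\Big(z_1-\sum_x\frac{\partial P_n}{\partial x}\,\mathcal Dx\Big),\qquad \mathcal D\theta=-\theta^2\,\mathcal DS_n .$$
The sum runs over the variables of $P_n$ other than $u_n^{(j_0)}$.

By (6) and the chain rule, the evaluation
$$u_k^{(j)}\mapsto D^jU_k,\qquad\theta\mapsto1/S_n(U),\qquad z_i\mapsto D^iP_n(U)$$
carries $\mathcal D$ to $D$.

The derivation $\mathcal D$ raises weights by at most $1$, and it sends each variable to a polynomial of degree at most $3g$. Thus, for $j\ge1$, the polynomial $\mathcal D^ju_k$ has weight at most $j$ and degree at most $5gj$.

By (9) and (F1), an evaluated variable of weight $i$ has order at least $-2\eta-i$ at $p_n$, and $z_i$ has order at least $\Lambda-i$. Consider a monomial of weight at most $m$ and degree at most $5gm$ with at least $\ell$ factors among the $z_i$, counted with multiplicity. Its evaluation has order at least
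$$\ell\Lambda-10gm\eta-m\ \ge\ \ell\Lambda-11gm\eta\ =\ \ell\Lambda/2 \tag{10}$$
at $p_n$.

Call a monomial of weight at most $m$ and degree at most $5gm$ *bad* if it has fewer than $\ell$ such factors. Counting the weight-zero variables, the outer variables and the $z_i$ separately, we find at most
$$(5gm+1)^{r(\rho+N)+1}\,\Pi_{\rho-1}(m)\,\Pi^*(m,\ell) \tag{11}$$
bad monomials.

**Step 4 (Construct $Q$).** Let $\mathcal V$ be the space of formal differential polynomials spanned by the monomials $\prod_i u_{k_i}^{(j_i)}$ with
$$0\le k_i<\rho,\qquad j_i>\ell,\qquad \sum_i j_i\le m .$$
Each such monomial has at most $K^2\ell$ factors. Splitting a $\rho$-colored partition into its parts larger than $\ell$ and its remaining parts gives
$$\dim\mathcal V\ge\Pi_\rho(m)/\Pi^*(m,\ell)^\rho .$$

For each $n$, the substitution $u_k^{(j)}\mapsto\mathcal D^ju_k$ maps $\mathcal V$ linearly into the part of $R_n$ of weight at most $m$ and degree at most $5gm$. Require the coefficients of all bad monomials to vanish, for all $N$ values of $n$. By (7) and (11), these are fewer than $\dim\mathcal V$ homogeneous linear conditions. They have a nonzero solution $Q\in\mathcal V$, whose order and degree are at most $m\le B$.

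**Step 5 (Show that $Q(U)$ vanishes).** By (10), the function $Q(U)$ has order at least $\ell\gamma\mu/2$ at each of the $N$ distinct points $p_n$.

Its poles lie among the at most $\rho s$ poles of $U_0,\dots,U_{\rho-1}$. Since $\mu\ge1/\gamma^*\ge\ell$, each has order at most $K^2\ell\mu+m\le2K^2\ell\mu$. If $Q(U)\ne0$, then (F2) gives
$$N\ell\gamma\mu/2\le2\rho sK^2\ell\mu .$$
This contradicts $N>4\rho sK^2/\gamma$. ∎

### 3.3 Elimination of the derivatives

Let $\mathbb F$ be any field of characteristic zero with a derivation $D$ and an automorphism $\sigma$ that commute. Its constants form the field $C_0=\{x:Dx=0,\ \sigma x=x\}$.

**Lemma 5.** *Let $u\in\mathbb F$ satisfy an equation (6) with coefficients in $C_0$. Suppose that $\gcd(r,b)=1$ and $f_b(u)\ne0$. If the shifts $u_k=\sigma^ku$, $k\in\mathbb Z$, are algebraically independent over $C_0$, then so are the $D^ju_k$ with $0\le k<\rho$ and $j\ge0$.*

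*Proof.* In characteristic zero, elements are algebraically independent over $C_0$ exactly when their Kähler differentials over $C_0$ are linearly independent over $\mathbb F$. Both $D$ and $\sigma$ act on differentials, so the skew polynomial ring $\mathbb F[\sigma^{\pm1}][D]$ acts on $\omega=\mathrm du$. Differentiating (6) gives $L\omega=0$, where
$$L=D^r-\sum_{j=1}^{r-1}\frac{\partial f}{\partial u^{(j)}}(u)\,D^j-\sum_{k=-a}^bf_k(u)\,\sigma^k .$$

We claim that no nonzero operator of $D$-degree less than $r$ annihilates $\omega$. The argument is a form of the Eisenstein–Dumas irreducibility criterion.

Suppose that $G$ is such an operator, of least $D$-degree. This degree is positive, because the $\sigma^k\omega$ are independent. Any two nonzero elements of $\mathbb F[\sigma^{\pm1}]$ have a nonzero common left multiple, so we can pseudo-divide $L$ by $G$. The remainder annihilates $\omega$ and is therefore zero. Thus
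$$G_0L=G_1G,$$
where $0\ne G_0\in\mathbb F[\sigma^{\pm1}]$ and $G_1$ has $D$-degree less than $r$.

Give $\sigma^kD^j$ the weight $rk+bj$. Commuting $D$ with a coefficient produces only terms of lower weight. Hence top-weight parts multiply as though $D$ were central.

Since $\gcd(r,b)=1$, the monomials with $0\le j<r$ have distinct weights. The top parts of $G_0$, $G_1$ and $G$ are therefore single terms. But the top part of $L$ is $D^r-f_b(u)\sigma^b$. So the top part of $G_0L$ has two terms, while that of $G_1G$ has one. This contradiction proves the claim.

The claim shows that the $D^ju_k$ with $j<r$ and $k\in\mathbb Z$ are algebraically independent. In particular, $f_{-a}(u)\ne0$ if $a\ge1$. Since $L$ is monic in $D$, the claim also shows that every annihilator of $\omega$ is a left multiple of $L$.

Define the *width* of a nonzero operator as the difference between its highest and lowest powers of $\sigma$. Widths add under multiplication, because $\mathbb F[D]$ has no zero divisors, and $L$ has width $\rho$. Hence no nonzero operator of width less than $\rho$ annihilates $\omega$. This is the assertion. ∎

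**Lemma 6.** *Let $\gcd(r,b)=1$. From $r,a,b,g,B$ one can compute $B'$ with the following property. If a profile has $f_b(U)\ne0$ and satisfies an equation $Q(U)=0$ as in Proposition 4, then $P(U)=0$ for some nonzero $P\in\mathbb C[u_0,\dots,u_{B'}]$ of degree at most $B'$.*

*Proof.* We use a standard compactness argument; compare [21]. For fixed $B'$, state the implication for an element $u$ of an arbitrary field $\mathbb F$ as above, with all coefficients of $f$, $Q$ and $P$ in $C_0$. Only finitely many coefficients occur, so this is a first-order sentence.

Suppose each of these sentences failed in some $\mathbb F$. The compactness theorem would give one field in which the hypotheses hold and all $\sigma^ku$, $k\ge0$, are algebraically independent over $C_0$. Applying $\sigma^{-1}$ extends this independence to all $k\in\mathbb Z$. Lemma 5 then contradicts $Q(u)=0$.

Thus some sentence holds in every $\mathbb F$. By Gödel's completeness theorem, enumerating proofs from the axioms for these fields finds such a $B'$. Finally, the meromorphic functions on our Riemann surface form one of these fields, with $C_0=\mathbb C$. ∎

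### 3.4 Proof of the main theorem

*Proof of Theorem 2.* We may assume $\mu\ge\mu_1$. If $f_b(U)\neq0$, then Proposition 4 and Lemma 6 give a difference equation for $U$ of computably bounded order and degree. Otherwise $f_b$ contains no derivatives, and $f_b(U)=0$ is itself such an equation. In both cases Proposition 1 bounds $\mu$. ∎

*Proof of Corollary 3.* Suppose $F$ depends on a site other than $n$. After reflecting $n\mapsto-n$ if necessary, the lattice has the form (5), with $r=1$ or $b=1$. Moreover $f_b$ contains no derivatives. Apply Theorem 2 and maximize over the finitely many possible ranges.

If $F$ depends only on $u_n$, comparing orders at a pole gives $\mu+r=\mu\deg F$. Hence $\mu\le r$. ∎

## 4. The complete tanh method

### 4.1 Algorithm

The input is an integer $s$ and a lattice (1) or (2). Its coefficients may be algebraic numbers, or polynomials with algebraic coefficients in some parameters. The wave number $d$ is an unknown nonzero real number, and $\tau=\tanh d$.

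**Step 1 (Pass to the variable $T$).** Use $D=c(1-T^2)\,\mathrm d/\mathrm dT$ and $\sigma^{\pm1}T=(T\pm\tau)/(1\pm\tau T)$, as in [1].

**Step 2 (Compute the bound).** Compute the bound $\mu_0$ on pole orders from Section 3. It is valid for all parameter values, including those at which terms of $F$ disappear.

**Step 3 (Form the algebraic system).** For polynomial waves, substitute $U=\sum_{j=0}^{\mu_0}a_jT^j$. For rational waves, substitute
$$U=\frac{\sum_{j=0}^{s\mu_0}a_jT^j}{\prod_{i=1}^s(\alpha_iT+\beta_i)^{\mu_0}},\qquad\alpha_i^2\ne\beta_i^2 .$$
Clear denominators and set the coefficient of each power of $T$ to zero.

**Step 4 (Eliminate).** Add the conditions that $c\ne0$, that $0<\tau^2<1$ with $\tau$ real, and that $U$ is nonconstant. Split complex unknowns into real and imaginary parts. Apply quantifier elimination for real closed fields [22].

**Step 5 (Return the waves).** Output the resulting semialgebraic set of coefficients and its projection to the parameter space.

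**Corollary 7.** *For a lattice (1) or (2), this algorithm terminates. It describes exactly the nonconstant waves with $c\ne0$ and real $d\ne0$ that are polynomial in $T$, or rational in $T$ with at most $s$ poles and finite at $T=\pm1$. Their existence is decidable, and the parameter values that admit them are computable.*

*Proof.* By Corollary 3, every such wave has the form used in Step 3. The conditions in Steps 3 and 4 are equivalent to that expression being such a wave. Quantifier elimination always terminates. ∎

### 4.2 Example: the hybrid lattice

One of the test cases in [1] is
$$\dot u_n=(1+\alpha u_n+\beta u_n^2)(u_{n-1}-u_{n+1}),\qquad\alpha,\beta>0 .$$
The balance compares the exponents $M+1$ and $2M$, and returns $M=1$. Here the true degrees can be found by hand.

Let $U$ be a polynomial in $T$ of degree $M$, and let $p$ be its pole. The right side of
$$\frac{DU}{1+\alpha U+\beta U^2}=U_{-1}-U_1$$
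has poles of order $M$ at $p\pm d$, where $U$ is regular. At both points, $U$ must therefore equal a root of the quadratic. If $\alpha^2\ne4\beta$, the left side has a simple pole there, so $M=1$.

If $\alpha^2=4\beta$, a zero of $U+2/\alpha$ of order $k\ge1$ produces a pole of order $k+1$. So $M\ge2$, and $U+2/\alpha$ has two zeros of order $M-1$. Then $2(M-1)\le M$, which forces $M=2$.

The two zeros are at $T=\pm\coth d$. Hence $U+2/\alpha$ is a multiple of $w=\cosh^2d-T^2\sinh^2d$. The addition formula gives $w^2(\sigma w-\sigma^{-1}w)=\sinh(2d)\,\mathrm dw/\mathrm d\xi$. Thus, for $\alpha^2=4\beta$, the complete list is
$$u_n=-\frac2\alpha+A\Big(1+\sinh^2 d\ \operatorname{sech}^2\big(dn-\beta A^2t\sinh2d+\delta\big)\Big),\qquad A\ne0 .$$

The balance misses this whole family. The pulse itself is not new: up to scaling, it is a confluent case of a two-pole solution in [2].

### 4.3 Further examples

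Corollary 3 covers the Volterra, Bogoyavlensky, discrete mKdV and Nagumo lattices. It also covers nearest-neighbor Klein–Gordon and Fermi–Pasta–Ulam chains with polynomial forces, with or without linear on-site damping.

The Toda lattice $\ddot u_n=(1+\dot u_n)(u_{n-1}-2u_n+u_{n+1})$ falls under Theorem 2. Here $f_b(U)=1+DU$, which has a pole and so is not zero. The $(2+1)$-dimensional Toda lattice in [1] has the same profile equation up to a constant factor on the right, so it is covered as well.

The restriction to scalar equations cannot simply be removed. The next observation uses the familiar device of encoding integers as exponents; compare [23].

**Proposition 8.** *No algorithm decides whether a first-order polynomial system of DDEs with integer coefficients has a wave whose components are all nonconstant polynomials in $T$.*

*Proof.* Let $\Phi\in\mathbb Z[X_1,\dots,X_k]$ have degree $\nu\ge1$, and let $\Phi^h(X_1,\dots,X_k,X_0)$ be its homogenization. Consider
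$$\dot w_n=1-w_n^2,\qquad \dot v_{i,n}=-(1+w_n)v_{i,n},\qquad \dot y_{i,n}=v_{i,n}y_{i,n}\quad(1\le i\le k),$$
$$\dot z_n=1-w_n^2+\Phi^h(v_{1,n+1},\dots,v_{k,n+1},1-w_{n+1}).$$
After replacing $\xi$ by $-\xi$ if necessary, the first equation forces $w=T$ and $c=1$. Then $v_i=m_i(1-T)$ for constants $m_i$, and $y_i$ is a multiple of $(1+T)^{m_i}$. So every $m_i$ is a positive integer.

At $T=-1$, the last equation reads $2^\nu\Phi(m_1,\dots,m_k)=0$. Conversely, any zero of $\Phi$ in positive integers gives a wave with $z=T$. The existence of such a zero is undecidable by Matiyasevich's theorem [24]. ∎

## 5. Discussion and conclusions

For the lattices (1) and (2), a finite computation determines every tanh-polynomial wave with nonzero real wave number. An empty output proves that no such wave exists. The degree bound extends to rational and elliptic waves with a given number of poles.

The result is one of decidability. The bounds in the proof are far too large for practical use, and we report no implementation. For a specific lattice, a local argument like that of Section 4.2 may give a much smaller bound.

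For rational waves the degree bound must grow with $s$, since $\tanh k\xi$ is a rational function of $\tanh\xi$ with $k$ poles. We do not know whether, for real $d$, the number of poles is bounded once such rescalings are excluded.

Theorem 2 also leaves open lattices with several discrete variables, and higher-order equations for which $r$ is coprime to neither $a$ nor $b$. For systems, Proposition 8 shows that a complete method will need structural assumptions.
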